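# Sharp Counterfactual Bounds under Unrestricted Latent-State Dynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

Counterfactuals in dynamic discrete choice models depend on the law of motion of a latent state. That law is usually assumed, or confined to a neighborhood of a reference process. We determine what is identified when the law of motion, the dimension of the state, the agent's information and the payoff function are all unrestricted, and the data contain a transitory price shifter. If the shifter has full support, two distributional Bellman equations give sharp bounds for any announced schedule of transfers. They bound the mean welfare gain, the gains of the worst-off and best-off agents, and the immediate demand response. The lower bound on the mean gain is the number reported by any conditional independence model that fits the data, so the bias of such models has a known sign. If the shifter takes finitely many values, the joint identified set for mean welfare and the entire distribution of counterfactual choice paths is a polytope. For a fixed number of actions, it is described by a linear program of size polynomial in the data table. We also give sharp welfare bounds for logit models without a shifter.

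## 1 Introduction

Dynamic structural models are used to evaluate policies that change the future as well as the present, such as a permanent subsidy or an announced tax. The response to such a policy depends on what agents expect. Their expectations depend on states that the econometrician does not see.

Applied work closes the model by assuming that these states are serially independent or follow an AR(1) process. Chen (2025) points out that neither the sign nor the size of the resulting bias is known, and bounds counterfactuals over a Kullback–Leibler (KL) ball around a reference process. Those bounds depend on the reference process, the radius and the payoff specification. They are computed by a nonconvex search. This leaves open what the data imply when nothing is assumed about the latent dynamics.

In this paper, we answer that question for quasilinear dynamic discrete choice. The latent state may have any dimension, may respond to actions, and may carry advance information about future payoffs and future observed states. Payoffs are nonparametric. The identifying variation is a transitory shifter, such as a randomized coupon or bonus.

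There are two obstacles. First, an agent may have news about the future that her current choices do not reveal. Second, she compares the futures that follow different actions, and the data never show two of these futures for the same agent. Neither obstacle disappears in long panels.

Our main result, Theorem 1, solves the optimization over both. The solution is a pair of Bellman equations whose unknowns are distributions. In one, the maximum over actions is replaced by the pointwise maximum of integrated quantile functions. In the other, it is replaced by the top unit of mass of a sum of distributions. The pair gives sharp bounds on welfare and on the immediate demand response, in finite or infinite horizon.

The theorem also signs the bias. Models with conditionally independent shocks, and models whose latent state can be recovered from current and past willingness to pay, report the lower endpoint for mean welfare whenever they fit the data.

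Theorem 2 covers shifters with finite support and counterfactual behavior at all dates. The identified set is a projection of the feasible set of a linear program. With binary choice, the number of variables is at most of the order of the square of the number of cells in the data table. Theorem 3 gives sharp welfare bounds for logit models when no shifter is available.

Sharpness always refers to nonparametric payoffs. Under parametric restrictions the bounds remain valid but can be conservative. We study identification and computation, and do not develop inference.

### 1.1 Related Literature

*Identification and sensitivity.* Kasahara and Shimotsu (2009), Hu and Shum (2012) and Heckman and Navarro (2007) seek point identification under mixture, completeness or limit-set conditions. Berry and Compiani (2023) obtain identified sets from instruments and a model of the latent process. Kalouptsidi et al. (2021) estimate payoffs without specifying the law of market-level shocks. Norets and Tang (2014), Christensen and Connault (2023) and Kalouptsidi et al. (2023) bound counterfactuals under serial independence. In static choice, Bhattacharya (2015) shows that welfare effects of price changes are identified under unrestricted heterogeneity.

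To our knowledge, sharp counterfactual bounds for forward-looking agents with unrestricted latent dynamics are new.

*Unknown information.* Bergemann and Morris (2016), Bergemann et al. (2022) and Gualdani and Sinha (2024) treat static problems. Makris and Renou (2023) and de Oliveira and Lamba (2025) characterize dynamic choices for given payoffs. Hara et al. (2025) allow unknown information within each period of a dynamic game, with serially independent shocks, and obtain a nonconvex program.

Theorem 2 combines the obedience constraints of this literature with response types as in Balke and Pearl (1997) and Torgovitsky (2019). Indexing variables by sequences to keep a program small follows von Stengel and Forges (2008).

*Tools.* We recover choice indices with a special regressor (Lewbel, 2000). Writing counterfactuals in terms of those indices follows Hotz and Miller (1993) and Caliendo et al. (2019). That information has nonnegative value, bounded by perfect foresight, is classical (Blackwell, 1953; Brown et al., 2010). The coupling in our upper equation is due to Lai and Robbins (1976); see also Meilijson and Nádas (1979). Our lower equation has the form of the risk-level recursion of Chow et al. (2015). Hau et al. (2023) show that this recursion need not solve the risk-averse control problem it was designed for, whereas here it is exact. The bound on demand uses pooling as in Kamenica and Gentzkow (2011).

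Our contribution is to show that these operations solve the identification problem, by constructing models that attain each bound and reproduce the entire law of the data.

**Outline:** Section 2 presents the model. Section 3 gives the main result. Section 4 treats finite shifters, and Section 5 treats logit models. Section 6 concludes. Proofs are in Appendix A.

**Notation:** All spaces are standard Borel and all functions are measurable. For a law $\mu$ on $\mathbb R$ with bounded support and quantile function $\mu^{-1}$, and for $m\in[0,1]$, let

$$L_\mu(m)=\int_0^m\mu^{-1}(r)\,dr,\qquad U_\mu(m)=\int_{1-m}^1\mu^{-1}(r)\,dr .$$

Thus $L_\mu(m)/m$ and $U_\mu(m)/m$ are the averages of the lowest and the highest fraction $m$. Both equal the mean at $m=1$.

## 2 Methodology

This section defines the model, gives two examples, and describes what the data reveal.

### 2.1 Definition of the Model

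Dates are $t=0,\dots,T$ with $T\le\infty$. The discount factor is $\beta\in(0,1]$, with $\beta<1$ if $T=\infty$. The action set $A$ has $J\ge2$ elements. The observed state $x_t$ lies in a finite set $X$, and $o_t=(x_0,a_0,\dots,x_t)$ is the observed history.

The latent state $s_t$ is everything the agent knows at date $t$, apart from the shifters. It determines $o_t$. Its initial law is arbitrary, and $s_{t+1}\sim K_t(\cdot\mid s_t,a_t)$. Action $a$ pays $u_t(s_t,a)+z_t(a)$ in money units, where $z_t\in\mathbb R^J$ is the shifter. The data are the joint law of $(x_t,z_t,a_t)_{t\le T}$.

**Assumption 1.**

(i) $z_t$ has law $D$, is independent of $s_0,\dots,s_t$ and of earlier shifters, and does not enter $K_t$.

(ii) The agent knows $K$ and maximizes expected discounted payoffs. She regards future shifters as independent draws from a law $G$ with $\zeta:=\int\|z\|_\infty\,dG<\infty$. The econometrician knows $\beta$ and $G$.

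(iii) Ties are broken by a ranking of $A$ that may depend on $s_t$ and on the policy regime.

The case $G=D$ is an anticipated randomization. The case $G=\delta_0$ describes surprises that are believed to last one period. The Markov form is no restriction, because $s_t$ can contain its own past.

Let $\Gamma(v)=\int\max_a\{v(a)+z(a)\}\,G(dz)$. The status quo values satisfy

$$v_t(s,a)=u_t(s,a)+\beta\int V_{t+1}\,dK_t(\cdot\mid s,a),\qquad V_t(s)=\Gamma(v_t(s,\cdot)).$$

A *policy* is announced at date 0. It replaces the shifters by bounded transfers $\Delta_t(o_t,a)$, with supremum norm $\|\Delta\|$. The values under the policy satisfy

$$\tilde V_t(s)=\max_a\Big\{u_t(s,a)+\Delta_t(o,a)+\beta\int\tilde V_{t+1}\,dK_t(\cdot\mid s,a)\Big\}.$$

Values after $T$ are zero. We require the integrals to be finite and the *gain* $W_t=\tilde V_t-V_t$ to be uniformly bounded, which is automatic for finite $T$. The gain $W_0(s_0)$ is the agent's compensating variation. We write $\tilde a_t$ for her action under the policy.

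A *model* consists of the state spaces, the initial law, $K$, $u$ and the rankings. It is *compatible* if it generates the data. The identified set of a quantity is its range over compatible models.

### 2.2 Examples

**Example 1 (Durable goods).** The agent buys or waits, and choices after a purchase are payoff-irrelevant. The state contains tastes, qualities and news about future products. The shifter is a one-period discount, and the policy is a subsidy schedule.

**Example 2 (Labor supply).** A driver decides whether to work each day. The state contains fatigue, which depends on past work, and private plans for later days. The shifter is a randomized bonus, and the policy is a permanent wage supplement.

### 2.3 The Index and the Record

Define the *index* $q_t(s,a)=v_t(s,a)-V_t(s)$. It satisfies $\Gamma(q_t)=0$, and the status quo choice maximizes $q_t+z_t$. Call $y_t=(x_t,q_t)$ the *record* and $h_t=(y_0,a_0,\dots,y_t)$ the *record history*.

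For an action sequence $\mathbf a$, let $\mathbb P^{\mathbf a}$ be the law of the latent states when those actions are imposed. Let $P(dy_0)$ be the law of $y_0$. Let $P(dy'\mid h,a)$ be the conditional law under $\mathbb P^{\mathbf a}$ of $y_{t+1}$ given $h_t=h$, where $a_t=a$. We call $P$ the *record law*. Finally, put

$$c(h_t,a)=q_t(a)+\Delta_t(o_t,a),\qquad B=(\zeta+\|\Delta\|)\sum_{t=0}^T\beta^t .$$

**Assumption 2.** $D$ has an everywhere positive Lebesgue density.

**Lemma 1.** *Under Assumption 1, the following holds.*

*(i) $|W_t|\le B$, and*

$$W_t(s_t)=\max_a\{c(h_t,a)+\beta w_t(s_t,a)\},\qquad w_t(s,a):=\int W_{t+1}\,dK_t(\cdot\mid s,a).\tag{1}$$

*The maximizers are the optimal actions under the policy.*

*(ii) Any transitions $K$ and any functions $q_t$ with $\Gamma(q_t)=0$ are the transitions and indices of some model.*

*(iii) Under Assumption 2, two models generate the same data if and only if they have the same record law.*

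Lemma 1 removes the payoffs from the problem. It remains to find the range of (1) over all latent processes with record law $P$.

## 3 Sharp Bounds with a Full-Support Shifter

This section states the main result, interprets it, and discusses computation.

### 3.1 Two Distributional Bellman Equations

**Definition 1.** Let $(\mu_a)_{a\in A}$ be laws with bounded support.

(i) $\operatorname{lmax}_a\mu_a$ is the law $\mu$ with $L_\mu(m)=\max_aL_{\mu_a}(m)$ for all $m$.

(ii) $\operatorname{umax}_a\mu_a$ is the law $\mu$ with $\mu(v,\infty)=\min\{1,\sum_a\mu_a(v,\infty)\}$ for all $v$.

The law in (i) exists because the maximum is convex, Lipschitz and zero at $m=0$.

Let $(\mu_h)$ be a family of laws indexed by record histories, and write $h'=(h,a,y')$. Define $\mu_{h,a}$ as the law of

$$c(h,a)+\beta Z,\qquad Z\sim\int\mu_{h'}\,P(dy'\mid h,a),$$

with $Z=0$ at date $T$. The two equations are

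$$\underline\mu_h=\operatorname*{lmax}_{a}\ \underline\mu_{h,a},\qquad\qquad\overline\mu_h=\operatorname*{umax}_{a}\ \overline\mu_{h,a}.\tag{2}$$

**Lemma 2.** *Each equation in (2) has exactly one solution among families of laws on $[-B,B]$.*

Let $\underline\mu=\int\underline\mu_{y_0}P(dy_0)$ and $\overline\mu=\int\overline\mu_{y_0}P(dy_0)$. For each action $a$, let

$$\bar p_a(y_0)=\max\Big\{m\in[0,1]:\ U_{\overline\mu_{y_0,a}}(m)\ \ge\ \max_{b\ne a}L_{\underline\mu_{y_0,b}}(m)\Big\}.\tag{3}$$

All of these objects are functions of the data and the policy.

**Theorem 1.** *Under Assumptions 1 and 2, the following holds.*

*(i) (Distribution of Gains) In every compatible model, the law $\mu$ of $W_0$ satisfies*

$$L_\mu(m)\ge L_{\underline\mu}(m),\qquad U_\mu(m)\le U_{\overline\mu}(m)\qquad\text{for all }m\in[0,1].$$

*For each $m$, some compatible model attains the first bound. Some compatible model has $\mu=\overline\mu$.*

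*(ii) (Mean Gain) The identified set for $\mathbb E W_0$ is $[L_{\underline\mu}(1),\,U_{\overline\mu}(1)]$.*

*(iii) (Immediate Response) The largest value of $\Pr(\tilde a_0=a)$ over compatible models is $\mathbb E\,\bar p_a(y_0)$. If $A=\{a,b\}$, the identified set for $\Pr(\tilde a_0=a)$ is $[1-\mathbb E\,\bar p_b(y_0),\ \mathbb E\,\bar p_a(y_0)]$.*

In the model that attains the upper welfare bound, agents know their future gains. Good futures after different actions are arranged to overlap as little as possible. The lower bounds are attained with two permanent types, one of which receives the worst futures. In (3), a group of size $m$ is assigned the best futures after $a$ and the worst futures after every other action. It is then made as large as is consistent with its preferring $a$.

### 3.2 Interpreting the Results

Say that a model has *no hidden news* if, under every $\mathbb P^{\mathbf a}$, the law of $y_{t+1}$ given $s_0,\dots,s_t$ is $P(\cdot\mid h_t,a_t)$. This holds under the conditional independence assumption of Rust (1987). It also holds whenever $s_t$ is a function of $h_t$, for example when the only unobservable is a scalar AR(1) state in which an index difference is strictly monotone.

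**Corollary 1 (Direction of the Bias).** *Under Assumptions 1 and 2, the mean $\ell(h)$ of $\underline\mu_h$ solves*

$$\ell(h)=\max_a\Big\{c(h,a)+\beta\int\ell(h')\,P(dy'\mid h,a)\Big\}.$$

*Every compatible model with no hidden news has $W_0=\ell(y_0)$ almost surely. It therefore reports the lower endpoint of the identified set for $\mathbb EW_0$.*

Such a model can understate the benefit of a subsidy and overstate the burden of a tax. It cannot err in the opposite direction. The gap can be large even when the data satisfy every testable implication of conditional independence.

**Example 1 (continued).** Let $T=1$, $\beta=1$ and $G=\delta_0$, and write $r_t=q_t(\text{buy})-q_t(\text{wait})$. Suppose that $r_0$ is uniform on $[-1,1]$. After waiting, $r_1=\pm1$ with equal probabilities, independently of $r_0$. The policy pays $d\in(0,1]$ for a first purchase at date 1.

The date-1 gain after waiting is $d$ or $0$ with equal probabilities. Theorem 1(ii) gives

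$$\mathbb EW_0\in\Big[\frac d4+\frac{d^2}{16},\ \frac d4+\frac{d^2}8\Big].$$

Here $d/4$ is the transfer at unchanged behavior. The gain from changed behavior can thus be twice the conditional independence value.

For $0<r_0<d$, formula (3) gives $\bar p_{\rm wait}=\min\{1,d/(2r_0)\}$ and $\bar p_{\rm buy}=\min\{1,d/(2(d-r_0))\}$. The identified set for the mass of postponed purchases is therefore

$$\Big[\frac d4(1-\log2),\ \frac d4(1+\log 2)\Big].$$

Conditional independence predicts $d/4$. The truth can be anywhere from 31% to 169% of that prediction.

### 3.3 Practical Implementation

Suppose that $T<\infty$, the record takes finitely many values, and $P$ and $\Delta$ depend on the history only through the date and the current record. Then the laws in (2) are indexed by $(t,y_t)$. Each backward step mixes laws and then takes an upper envelope or truncates a sum.

Round the atoms of these laws to a grid of mesh $\varepsilon$ after each step. By the proof of Lemma 2, each step shrinks earlier errors by the factor $\beta$. The error in every tail average is thus at most $\varepsilon\sum_t\beta^t$. Each of the $T+1$ steps has cost polynomial in $J$, $B/\varepsilon$ and the number of records. There is no search over latent processes.

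## 4 Sharp Bounds with a Finite Shifter

This section drops Assumption 2 and characterizes counterfactual behavior at all dates. It then relates the result to KL perturbation sets.

### 4.1 The Linear Program

**Assumption 3.** $T<\infty$, the support $\mathcal Z$ of $D$ has $k<\infty$ points, and $G$ is supported on $\mathcal Z$.

The data are now a table $\pi(o_T,a_T\mid z_0,\dots,z_T)$ with $N=(|X|Jk)^{T+1}$ entries. Let $\Sigma$ be the set of maps $\sigma:\mathcal Z\to A$ for which some $q\in\mathbb R^J$ makes $\sigma(z)$ the unique maximizer of $q+z$ for every $z$.

A *label* is a triple $\tau=(x,\sigma,\tilde a)\in X\times\Sigma\times A$. It lists the observed state, the status quo response to each shifter, and the action under the policy. A *node* is a sequence $n=(\tau_0,a_0,\dots,\tau_t)$. It determines an observed history $o(n)$. The actions $a_r$ in a node are arbitrary and need not agree with its labels.

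Each node carries variables $p(n)\ge0$, $\bar q(n)\in\mathbb R^J$ and $\bar W(n)\in\mathbb R$. They represent its mass, its mass times its mean index, and its mass times its mean gain. Set $M=3\max_{z\in\mathcal Z}\|z\|_\infty+2B+1$. For each node $n$, with last label $(x,\sigma,\tilde a)$, and for all $a\in A$ and $z\in\mathcal Z$, impose:

$$\sum_{\tau_0}p(\tau_0)=1,\qquad\sum_{\tau'}p(n,a,\tau')=p(n)\quad(t<T),\tag{4}$$

$$\begin{gathered}\bar q(n,\sigma(z))+p(n)z(\sigma(z))\ \ge\ \bar q(n,a)+p(n)z(a),\qquad \bar q(n,a)\ge-Mp(n),\\ \sum_{z\in\mathcal Z}G(z)\big[\bar q(n,\sigma(z))+p(n)z(\sigma(z))\big]=0,\end{gathered}\tag{5}$$

$$\bar W(n)\ \ge\ \bar q(n,a)+p(n)\Delta_t(o(n),a)+\beta\sum_{\tau'}\bar W(n,a,\tau'),\quad\text{with equality for }a=\tilde a.\tag{6}$$

The sum in (6) is empty at date $T$. The data enter through

$$\pi(o_T,a_T\mid z_0,\dots,z_T)=\sum_{n:\,o(n)=o_T}p(n)\prod_{t=0}^T\mathbf 1\{\sigma_t(z_t)=a_t\}.\tag{7}$$

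The counterfactuals are

$$\mathbb EW_0=\sum_{\tau_0}\bar W(\tau_0),\qquad\tilde\pi(o_T,a_T)=\sum_{n:\,o(n)=o_T}p(n)\prod_{t=0}^T\mathbf 1\{\tilde a_t=a_t\},\tag{8}$$

where $\tilde\pi$ is the law of the observed path under the policy.

**Theorem 2.** *Under Assumptions 1 and 3, the following holds.*

*(i) (Sharpness) A compatible model exists if and only if (4)–(7) is feasible. The identified set for $(\mathbb EW_0,\tilde\pi)$ is the image of the feasible set under (8). In particular, it is a polytope.*

*(ii) (Size) There are at most $N^{2+J(J-1)/2}$ nodes, and at most $N^2$ if $J=2$ and $k\ge2$.*

Sharp bounds on demand at any date, on revenue, and on any other expectation of the counterfactual path are therefore values of linear programs. The program grows exponentially in $T$, as the data table does. A program with one variable for each complete contingent plan would grow doubly exponentially.

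**Remark 1.** Allowing payoffs to depend on the history is what keeps the problem tractable. Suppose instead that the latent process is exogenous and independent of the observed states, and that payoffs depend on the history only through $x_t$. Take $T=1$, $J=2$, no shifter, and $x_0,x_1$ independent and uniform whatever the actions. The compatible tables are then the mixtures of pairs of maps from $X$ to $A$. This set is the Bell polytope, and testing membership in it is NP-complete (Avis et al., 2004).

### 4.2 Relation to Perturbation Sets

Chen (2025) takes the latent process to be exogenous and Markov, and restricts its marginal laws. Once payoffs are unrestricted, these conditions have no identifying power, even for a scalar state.

**Proposition 1.** *Let $T<\infty$ and let $\nu_0,\dots,\nu_T$ be atomless laws on $\mathbb R$. For every model there is another with the same data, the same law of $W_0$ and the same $\tilde\pi$, whose state is $(a_0,\dots,a_{t-1},\xi_t)$. Here $\xi$ is a scalar Markov chain that is unaffected by actions and has $\xi_t\sim\nu_t$. If the original state spaces $S_t$ are finite, the law $F$ of $\xi$ can be chosen with*

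$$D_{KL}(F\,\|\,\nu_0\otimes\dots\otimes\nu_T)\le\sum_tJ^t\log|S_t| .$$

The proof of Theorem 2 uses models whose states are nodes. With nonparametric payoffs, KL bounds around serial independence therefore reach the whole polytope at a finite radius.

## 5 Logit Models without a Shifter

This section returns to the logit setting of Chen (2025), with unrestricted payoffs and an unrestricted latent process.

The observed state has finite support and known transitions $Q_t(x'\mid x,a)$, which do not depend on the latent process. The latent state $\xi_t$ is an exogenous Markov chain on an arbitrary space. Payoffs are $u_t(x,a,\xi_t)$ plus i.i.d. mean-zero type I extreme value shocks. The shocks are present in both regimes, and the policy adds bounded transfers $\Delta_t(x,a)$ in utility units.

Let $p_t(a\mid x,\xi_t)$ be the status quo choice probability. Subtracting the two Bellman equations gives

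$$W_t(x,\xi_t)=\log\sum_ap_t(a\mid x,\xi_t)\exp\Big\{\Delta_t(x,a)+\beta\sum_{x'}Q_t(x'\mid x,a)\,\mathbb E[W_{t+1}(x',\xi_{t+1})\mid\xi_t]\Big\}.\tag{9}$$

We consider two kinds of data.

With *market shares*, $\xi_t$ is common to a large market, and we know the law of the process $Y_t=(p_t(a\mid x,\xi_t))_{x,a}$. Let $W^N$ solve (9) with the expectation taken given $Y_0,\dots,Y_t$. Let $W^F$ solve (9) along the realized path of $Y$, with no expectation.

With a *choice panel*, $\xi_t$ is specific to the agent, and we know only the law of $(x_t,a_t)_{t\le T}$. Let

$$W^H_t(o_t)=\log\sum_a\Pr(a\mid o_t)\exp\Big\{\Delta_t(x_t,a)+\beta\sum_{x'}Q_t(x'\mid x_t,a)\,W^H_{t+1}(o_t,a,x')\Big\}.$$

**Theorem 3.** *In the logit model, the following holds.*

*(i) (Market Shares) For each $x$, the identified set for $\mathbb EW_0(x,\xi_0)$ is $[\mathbb EW^N_0(x),\ \mathbb EW^F_0(x)]$.*

*(ii) (Choice Panel) Every compatible model satisfies*

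$$\mathbb E\sum_t\beta^t\Delta_t(x_t,a_t)\ \le\ \mathbb EW_0(x_0,\xi_0)\ \le\ \mathbb EW^H_0(x_0),$$

*where the left side is evaluated under the observed law. The left side is the infimum over compatible models. The right side is attained if $\Pr(a\mid o_t)$ depends only on $(t,x_t)$, and in particular if $x_t$ contains the observed history.*

Both applications in Chen (2025) assume that the latent state can be recovered from observed shares. The same step is used with inclusive values by Gowrisankaran and Rysman (2012). By part (i), a model in this section's class with a recoverable state reports the lower endpoint if it reproduces the law of $Y$. The upper endpoint is an average of perfect-foresight calculations along observed paths.

Part (ii) has the opposite sign. When only choices are observed and the logit scale is held fixed, hidden heterogeneity lowers the gain relative to the model without a latent state.

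## 6 Conclusion

Transitory price variation yields sharp counterfactual bounds without any assumption on latent-state dynamics. With full support, the bounds on welfare and on the immediate response come from two Bellman equations for distributions. With finite support, all path counterfactuals are bounded by one linear program. Standard models that fit such data sit at the lower end of the welfare interval.

## A Proofs

### A.1 Supporting Lemmas

All laws in this subsection have bounded support. Write $\mu\le_L\mu'$ if $L_\mu\le L_{\mu'}$, and $\mu\le_U\mu'$ if $U_\mu\le U_{\mu'}$. We use the same symbols for random variables. These are the increasing concave and increasing convex orders (Shaked and Shanthikumar, 2007).

Let $\rho$ be a finite measure and $0\le m\le\rho(\mathbb R)$. A *top selector of mass $m$* is a function $\varphi=\mathbf 1_{(v,\infty)}+\theta\mathbf 1_{\{v\}}$ with $\theta\in[0,1]$ and $\int\varphi\,d\rho=m$. A *bottom selector* uses $(-\infty,v)$ instead. Taking $v$ to be a quantile gives selectors that are measurable in $(\rho,m)$. For any law $\mu$ and any function $\varphi$ of these two forms, respectively,

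$$\int x\varphi(x)\,\mu(dx)=U_\mu\Big(\int\varphi\,d\mu\Big),\qquad\int x\varphi(x)\,\mu(dx)=L_\mu\Big(\int\varphi\,d\mu\Big).\tag{10}$$

**Lemma 3.**

*(i) If $Z\sim\mu$ and an event $E$ has probability $m$, then $L_\mu(m)\le\mathbb E[Z\mathbf 1_E]\le U_\mu(m)$.*

*(ii) Both orders are preserved by mixing and by increasing affine maps.*

*(iii) If $Z'$ is a conditional expectation of $Z$, then $Z\le_LZ'\le_UZ$.*

*Proof.* We have the conjugate formulas

$$U_\mu(m)=\min_v\{mv+\mathbb E(Z-v)^+\},\qquad \mathbb E(Z-v)^+=\max_m\{U_\mu(m)-mv\},$$

$$L_\mu(m)=\max_v\{\mathbb E\min(Z,v)-(1-m)v\},\qquad \mathbb E\min(Z,v)=\min_m\{L_\mu(m)+(1-m)v\}.$$

The two formulas on the left give (i). Together, the four show that $\le_U$ is the pointwise order of the functions $v\mapsto\mathbb E(Z-v)^+$, and that $\le_L$ is the pointwise order of the functions $v\mapsto\mathbb E\min(Z,v)$. This gives (ii), and Jensen's inequality gives (iii). ∎

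**Lemma 4.** *Let $Z=\max_aZ_a$, where the $Z_a$ have any joint law.*

*(i) If $\mu_a\le_LZ_a$ for all $a$, then $\operatorname{lmax}_a\mu_a\le_LZ$.*

*(ii) If $Z_a\le_U\mu_a$ for all $a$, then $Z\le_U\operatorname{umax}_a\mu_a$.*

*(iii) There is a law on $\mathbb R^J$, measurable in $(\mu_a)$, with marginals $\mu_a$ and under which the largest coordinate has law $\operatorname{umax}_a\mu_a$.*

*Proof.* Part (i) follows from $Z\ge Z_a$. For the rest, let $\rho=\sum_a\mu_a$, and let $\varphi$ be its top selector of mass 1, with threshold $v^*$. Then $\rho(x,\infty)\ge1$ for $x<v^*$ and $\rho(x,\infty)\le1$ for $x\ge v^*$. Hence $\operatorname{umax}_a\mu_a=\varphi\rho$.

(ii) Let $v'=\max(v,v^*)$. Since $(Z-v)^+\le v'-v+\sum_a(Z_a-v')^+$,

$$\mathbb E(Z-v)^+\le v'-v+\int_{v'}^\infty\rho(x,\infty)\,dx=\int_v^\infty\min\{1,\rho(x,\infty)\}\,dx .$$

The right side is $\int(x-v)^+\,d(\varphi\rho)$.

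(iii) The numbers $m_a=\int\varphi\,d\mu_a$ sum to one. Draw a winner $a$ with probability $m_a$. Draw coordinate $a$ from $\varphi\mu_a/m_a$, and draw each other coordinate $b$ independently from $(1-\varphi)\mu_b/(1-m_b)$. The marginals are $\mu_a$. The winning coordinate is at least $v^*$ and the others are at most $v^*$. The maximum therefore has law $\sum_a\varphi\mu_a=\varphi\rho$. ∎

**Lemma 5.** *Let $f_t$ be uniformly bounded functions of $(s_0,\dots,s_t)$, with $f_{T+1}=0$ if $T<\infty$. Suppose that, almost surely under every $\mathbb P^{\mathbf a}$,*

$$f_t=\max_a\big\{c(h_t,a)+\beta\,\mathbb E[f_{t+1}\mid s_0,\dots,s_t,\ a_t=a]\big\}.$$

*Then $f_t=W_t$ almost surely under every $\mathbb P^{\mathbf a}$.*

*Proof.* Let $e_t$ be the supremum over $\mathbf a$ of the essential supremum of $|f_t-W_t|$. By (1), $e_t\le\beta e_{t+1}$. Either $e_{T+1}=0$, or $\beta<1$ and $(e_t)$ is bounded. In both cases $e_t=0$. ∎

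### A.2 Proofs in Section 2

**Proof of Lemma 1.** (i) Substitute $\tilde V_{t+1}=V_{t+1}+W_{t+1}$ in the Bellman equation for $\tilde V_t$ and subtract $V_t$. This gives (1). Since $\Gamma(q_t)=0$, we have $|\max_aq_t(a)|\le\zeta$. Hence $\sup|W_t|\le\zeta+\|\Delta\|+\beta\sup|W_{t+1}|$, which gives the bound.

(ii) Take $u_t=q_t$. In every state, the best expected current payoff, including the shifter, is $\Gamma(q_t)=0$. Thus $V_t=0$ and the index is $q_t$. Under the policy the best current payoff is bounded, so $W$ is bounded.

(iii) Fix $x_0,a_0,\dots,x_t,a_t$. By Assumption 1(i), the probability of this path given $z_0,\dots,z_t$ is the $\mathbb P^{\mathbf a}$-probability that the observed states are $x_0,\dots,x_t$ and that $a_r$ is chosen at $(s_r,z_r)$ for each $r\le t$. For Lebesgue-almost every shifter sequence, ties have probability zero. The probability then equals

$$\mathbb P^{\mathbf a}\big(x_0,\dots,x_t;\ \ q_r(b)-q_r(a_r)\le z_r(a_r)-z_r(b)\ \text{ for all }b\ne a_r,\ r\le t\big).$$

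So the record law determines the data. Conversely, under Assumption 2 the data determine this joint distribution function almost everywhere, and hence everywhere by right continuity. The differences and the condition $\Gamma(q_r)=0$ determine $q_r$. ∎

### A.3 Proofs in Section 3

**Proof of Lemma 2.** The supports of $\operatorname{lmax}_a\mu_a$ and $\operatorname{umax}_a\mu_a$ lie between $\max_a\min\operatorname{supp}\mu_a$ and $\max_a\max\operatorname{supp}\mu_a$. Also $|\max_ac(h,a)|\le\zeta+\|\Delta\|$. For finite $T$, backward induction gives the result. For $T=\infty$, both right sides of (2) map families on $[-B,B]$ to such families.

The first map is monotone for $\le_L$, and the second is monotone for first-order stochastic dominance. Shifting every input by $\varepsilon$ shifts every output by $\beta\varepsilon$. The maps are therefore Lipschitz with constant $\beta$ for the complete metrics

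$$\sup_h\sup_{m>0}\frac{|L_{\mu_h}(m)-L_{\mu'_h}(m)|}{m}\qquad\text{and}\qquad\sup_h\|\mu_h^{-1}-\mu_h'^{-1}\|_\infty,$$

respectively. Banach's fixed point theorem completes the proof. ∎

**Proof of Theorem 1.** By Lemma 1, a model is compatible if and only if its record law is $P$. To construct a model, it suffices to specify transitions and indices. In each construction below, the state contains the record history $h$, and the index is the last index in $h$.

*Step 1: The welfare bounds are valid.* Fix a compatible model. Let $\varepsilon_t$ be the smallest $\varepsilon\ge0$ such that, almost surely under every $\mathbb P^{\mathbf a}$ and conditionally on $h_t$,

$$\underline\mu_{h_t}\le_LW_t+\varepsilon\qquad\text{and}\qquad W_t-\varepsilon\le_U\overline\mu_{h_t}.$$

Then $\varepsilon_t\le2B$. Set $\varepsilon_{T+1}=0$ if $T<\infty$.

Fix $a_0,\dots,a_{t-1}$, and let $Z_a=c(h_t,a)+\beta w_t(s_t,a)$. When $a_t=a$ is imposed, the law of $W_{t+1}$ given $h_t$ is the mixture of its laws given $h_{t+1}$, with weights $P(dy'\mid h_t,a)$. Moreover, $w_t(s_t,a)=\mathbb E[W_{t+1}\mid s_0,\dots,s_t]$. By Lemma 3(ii) and (iii), conditionally on $h_t$,

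$$\underline\mu_{h_t,a}\le_LZ_a+\beta\varepsilon_{t+1},\qquad Z_a-\beta\varepsilon_{t+1}\le_U\overline\mu_{h_t,a}.\tag{11}$$

Since $W_t=\max_aZ_a$, Lemma 4 gives $\varepsilon_t\le\beta\varepsilon_{t+1}$. Hence $\varepsilon_t=0$ for all $t$. Mixing over $y_0$ gives both inequalities in (i).

*Step 2: The response bound is valid.* Condition on $y_0$. Let $E=\{\tilde a_0=a\}$ have conditional probability $m$. On $E$ we have $Z_a\ge Z_b$ for every $b$. By (11) and Lemma 3(i),

$$U_{\overline\mu_{y_0,a}}(m)\ \ge\ \mathbb E[Z_a\mathbf 1_E\mid y_0]\ \ge\ \mathbb E[Z_b\mathbf 1_E\mid y_0]\ \ge\ L_{\underline\mu_{y_0,b}}(m).$$

Thus $m\le\bar p_a(y_0)$.

*Step 3: The upper model.* Let $\kappa_h$ be the law from Lemma 4(iii) with marginals $\overline\mu_{h,a}$. Let $\Lambda_{h,a}$ be the law of $(y',\omega')$ when $y'\sim P(\cdot\mid h,a)$ and $\omega'\sim\kappa_{h'}$. Under $\Lambda_{h,a}$, the variable

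$$R:=c(h,a)+\beta\max_b\omega'(b)$$

has law $\overline\mu_{h,a}$, by (2).

The state is $(h,\omega)$ with $\omega\in\mathbb R^J$. Initially $y_0\sim P$ and $\omega_0\sim\kappa_{y_0}$. After action $a$, draw $(y',\omega')$ from the conditional law under $\Lambda_{h,a}$ given $R=\omega(a)$. This conditional law has a version that is measurable in $(h,\omega(a))$.

Suppose that $\omega_t$ has law $\kappa_{h_t}$ given $h_t$. Then $\omega_t(a)$ has the same conditional law as $R$, so $(y_{t+1},\omega_{t+1})$ has law $\Lambda_{h_t,a}$ given $h_t$. By induction, under every action sequence the record law is $P$ and $\omega_t\sim\kappa_{h_t}$ given $h_t$.

By construction, $\omega_t(a)=c(h_t,a)+\beta\max_b\omega_{t+1}(b)$ almost surely after action $a$. If $T<\infty$, then $\omega_T=c(h_T,\cdot)$. Lemma 5 gives $W_t=\max_a\omega_t(a)$. Hence $W_0\sim\overline\mu$.

*Step 4: The lower models.* Start from any function $m(y_0)\in[0,1]$ and extend it to all histories as follows. Given $h$ and $a$, let $\varphi$ be the bottom selector of mass $m(h)$ for the mixture $\int\underline\mu_{h'}P(dy'\mid h,a)$. Put $m(h')=\int\varphi\,d\underline\mu_{h'}$. By (10),

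$$\begin{gathered}\int m(h')\,P(dy'\mid h,a)=m(h),\\ L_{\underline\mu_{h,a}}(m(h))=m(h)\,c(h,a)+\beta\int L_{\underline\mu_{h'}}(m(h'))\,P(dy'\mid h,a).\end{gathered}\tag{12}$$

The state is $(h,\iota)$, where $\iota\in\{0,1\}$ is a permanent type with $\Pr(\iota=1\mid y_0)=m(y_0)$. After action $a$, types 1 and 0 draw $y'$ from

$$\frac{m(h')}{m(h)}P(dy'\mid h,a)\qquad\text{and}\qquad\frac{1-m(h')}{1-m(h)}P(dy'\mid h,a),$$

respectively. If a denominator vanishes, use $P(dy'\mid h,a)$. By induction and Bayes' rule, $\Pr(\iota=1\mid h_t)=m(h_t)$ and the record law is $P$, under every action sequence.

Type 1 almost surely stays in $\{m>0\}$. On that set, define $f(h)=L_{\underline\mu_h}(m(h))/m(h)$, which lies in $[-B,B]$. Divide the second line of (12) by $m(h)$, maximize over $a$, and use (2). This shows that $f$ satisfies the recursion of Lemma 5 for type 1. Therefore

$$W_t(h,1)=f(h),\qquad c(h,a)+\beta w_t((h,1),a)=\frac{L_{\underline\mu_{h,a}}(m(h))}{m(h)}.\tag{13}$$

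Now fix $m\in[0,1]$. Let $\varphi$ be the bottom selector of mass $m$ for $\underline\mu$, and take $m(y_0)=\int\varphi\,d\underline\mu_{y_0}$. Then $\Pr(\iota=1)=m$. By (10) and (13), $\mathbb E[W_0\mathbf 1\{\iota=1\}]=L_{\underline\mu}(m)$. Lemma 3(i) gives $L_\mu(m)\le L_{\underline\mu}(m)$, and Step 1 gives equality. This completes (i).

*Step 5: The response bound is attained.* Let $m=\bar p_a(y_0)$. The initial state is $(y_0,\iota)$ with $\Pr(\iota=1\mid y_0)=m$.

After an action $b\ne a$, continue as in Step 4 with $m(y_0)=m$. By (13), type 1 has $Z_b=L_{\underline\mu_{y_0,b}}(m)/m$.

After action $a$, let $\varphi$ be the top selector of mass $m$ for $\overline\mu_{y_0,a}$. Type 1 draws $(y_1,\omega_1)$ from $\varphi(R)\Lambda_{y_0,a}/m$. Type 0 draws it from $(1-\varphi(R))\Lambda_{y_0,a}/(1-m)$. Then continue as in Step 3. Averaged over types, the draw has law $\Lambda_{y_0,a}$, so Step 3 applies from date 1 onward. By (10), type 1 has $Z_a=U_{\overline\mu_{y_0,a}}(m)/m$.

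The record law is $P$ after every initial action, so the model is compatible. By (3), action $a$ is optimal for type 1. Rank $a$ first under the policy. Then $\Pr(\tilde a_0=a\mid y_0)\ge\bar p_a(y_0)$, and Step 2 gives equality.

*Step 6: Intervals.* Given two compatible models, add a permanent initial draw that selects one of them. The result is compatible, and expectations mix linearly. Part (i) with $m=1$ then gives (ii). Steps 2 and 5, applied to each action, give (iii). ∎

**Proof of Corollary 1.** Evaluate the first equation of (2) at $m=1$ to obtain the recursion for $\ell$. With no hidden news, $f_t=\ell(h_t)$ satisfies the hypothesis of Lemma 5. ∎

### A.4 Proofs in Section 4

**Lemma 6.** *A map $\sigma:\mathcal Z\to A$ is the choice rule generated by $q$ and some ranking if and only if $\sigma\in\Sigma$ and $\sigma(z)$ maximizes $q+z$ for every $z$. Moreover, $|\Sigma|\le(k+1)^{J(J-1)/2}$.*

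*Proof.* Given a ranking, choose $d\in\mathbb R^J$ with larger values for higher-ranked actions. For small $\varepsilon>0$, the rule generated by $q$ and the ranking uniquely maximizes $q+\varepsilon d+z$ for every $z$. So it lies in $\Sigma$.

Conversely, let $q^\circ$ make $\sigma(z)$ the unique maximizer for every $z$. This is an open condition, so we may assume that $d=q^\circ-q$ has distinct coordinates. If $b\neq\sigma(z)$ ties with $\sigma(z)$ at $q$, then $d(\sigma(z))>d(b)$. Ranking by $d$ therefore generates $\sigma$.

Finally, $\sigma$ is determined by the sets $\{z:z(a)-z(b)>q^\circ(b)-q^\circ(a)\}$, one for each pair of actions. Each set has at most $k+1$ possible values. ∎

**Proof of Theorem 2.** *From a model to a solution.* Each state $s_t$ determines a label, whose response map lies in $\Sigma$ by Lemma 6.

Replace $q_t(a)$ by $q^M_t(a)=\max\{q_t(a),-M\}$. Write $\bar z=\max_{\mathcal Z}\|z\|_\infty$. If $q_t(a)\le-M$, then

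$$-M+z(a)<-2\bar z\le\max_b\{q_t(b)+z(b)\},\qquad -M+\Delta_t+\beta w_t\le-M+B<-B\le W_t .$$

Such an action is strictly suboptimal in both regimes, before and after the replacement. Hence the optimal actions, the condition $\Gamma=0$ and equation (1) are all unchanged.

For a node $n=(\tau_0,a_0,\dots,\tau_t)$, let $E_n$ be the event that the labels of $s_0,\dots,s_t$ are $\tau_0,\dots,\tau_t$. With the actions in $n$ imposed, set

$$p(n)=\mathbb P^{\mathbf a}(E_n),\qquad\bar q(n)=\mathbb E^{\mathbf a}[q^M_t\mathbf 1_{E_n}],\qquad\bar W(n)=\mathbb E^{\mathbf a}[W_t\mathbf 1_{E_n}].$$

Then (4) holds. Integrating the optimality of $\sigma$, the bound $q^M_t\ge-M$ and the condition $\Gamma(q_t^M)=0$ over $E_n$ gives (5). Integrating (1) gives (6), because $\mathbb E^{\mathbf a}[w_t(s_t,a)\mathbf 1_{E_n}]=\sum_{\tau'}\bar W(n,a,\tau')$.

By Assumption 1(i), the probability of a path given the shifters is the $\mathbb P^{\mathbf a}$-probability that the observed states match and each $a_t$ is the action chosen at $s_t$. This is (7). The same argument under the policy gives (8).

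*From a solution to a model.* If $p(n)=0$, then (5) says that $\bar q(n)\ge0$ and that its largest coordinate is zero. So $\bar q(n)=0$. All descendants of $n$ have zero mass by (4), and backward induction in (6) gives $\bar W(n)=0$.

Take as states the nodes of positive mass. Let the initial law be $p(\tau_0)$, the transitions be $p(n,a,\tau')/p(n)$, and the index be $q=\bar q(n)/p(n)$. By (5), $\Gamma(q)=0$, so Lemma 1(ii) supplies payoffs. By (5) and Lemma 6, some ranking makes $\sigma$ the status quo rule at $n$.

Dividing (6) by $p(n)$ shows that $\bar W(n)/p(n)$ solves (1), with $\tilde a$ among the maximizers. Rank $\tilde a$ first under the policy. Under imposed actions, node $n$ has probability $p(n)$. The model therefore generates the data by (7), and its counterfactuals are (8). The feasible set is bounded, so its image is a polytope. This proves (i).

*Size.* Let $R=|X|J^2(k+1)^{J(J-1)/2}$. By Lemma 6, there are at most $R^{t+1}/J$ nodes at date $t$, and so at most $R^{T+1}$ in total. Since $k+1\le Jk$, we have $R\le(|X|Jk)^{2+J(J-1)/2}$. For $J=2$ and $k\ge2$, we have $R=4|X|(k+1)\le(2|X|k)^2$. ∎

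**Proof of Proposition 1.** For each action history $\mathbf b\in A^t$, let $s_t^{\mathbf b}$ be a copy of the state reached under $\mathbf b$. Given all copies up to date $t$, draw the copies $s_{t+1}^{(\mathbf b,a)}$ independently from $K_t(\cdot\mid s^{\mathbf b}_t,a)$. The array $\Theta_t=(s_t^{\mathbf b})_{\mathbf b}$ is a Markov chain that does not depend on the actions taken.

Let an agent with action history $\mathbf b$ observe $\Theta_t$ and have the observed state, payoffs and rankings of $s_t^{\mathbf b}$. By backward induction, her values in both regimes are those of the original model at $s_t^{\mathbf b}$. The data and the counterfactuals are unchanged.

Since $\nu_t$ is atomless, some map $g_t$ sends $\nu_t$ to the law of $\Theta_t$. Given the path of $\Theta$, draw $\xi_t$ from $\nu_t$ conditioned on $g_t(\xi_t)=\Theta_t$, independently across dates. Then $\xi$ is Markov with marginals $\nu_t$. It reveals $\Theta_t$ and carries no further information about the future.

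In the finite case, with $H$ denoting entropy, the divergence equals $\sum_tH(\Theta_t)-H(\Theta_0,\dots,\Theta_T)$. This is at most $\sum_tJ^t\log|S_t|$. ∎

### A.5 Proofs in Section 5

**Proof of Theorem 3.** If $T=\infty$, setting $\Delta_t=0$ for $t>n$ changes each quantity in the theorem by at most $\beta^{n+1}\|\Delta\|/(1-\beta)$. The models constructed below do not depend on $\Delta$. It therefore suffices to argue by backward induction. As in Lemma 1(ii), the payoffs $u_t=\log p_t$ generate any given positive choice probabilities $p_t$.

(i) Write (9) as $W_t=\Phi_t(Y_t,\mathbb E[W_{t+1}\mid\xi_t])$. Each coordinate of $\Phi_t$ is increasing and convex in the second argument. Let $\mathcal H_t=\sigma(Y_0,\dots,Y_t)$ and $\mathcal G_t=\sigma(\xi_0,\dots,\xi_t)$. By Jensen's inequality and induction,

$$\mathbb E[W_t\mid\mathcal H_t]\ge\Phi_t\big(Y_t,\mathbb E[W_{t+1}\mid\mathcal H_t]\big)\ge\Phi_t\big(Y_t,\mathbb E[W^N_{t+1}\mid\mathcal H_t]\big)=W^N_t,$$

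$$W_t\le\Phi_t\big(Y_t,\mathbb E[W^F_{t+1}\mid\mathcal G_t]\big)\le\mathbb E[W_t^F\mid\mathcal G_t].$$

Take $u_t=\log Y_t$. The state $\xi_t=(Y_0,\dots,Y_t)$ attains the lower bound. The state equal to the whole path of $Y$ attains the upper bound. Mixing the two fills the interval.

(ii) We show that $\mathbb E[e^{W_t}\mid o_t]\le e^{W_t^H(o_t)}$. Exponentiate (9) and condition on $o_t$. By Bayes' rule,

$$\mathbb E[e^{W_t}\mid o_t]=\sum_a\Pr(a\mid o_t)\,e^{\Delta_t(x_t,a)}\ \mathbb E\Big[\prod_{x'}\big(e^{\mathbb E[W_{t+1}(x',\xi_{t+1})\mid\xi_t]}\big)^{\beta Q_t(x'\mid x_t,a)}\ \Big|\ o_t,\ a_t=a\Big].$$

The exponents sum to $\beta\le1$. By Hölder's and Jensen's inequalities, the last expectation is at most

$$\prod_{x'}\mathbb E\big[e^{W_{t+1}(x',\xi_{t+1})}\mid o_t,\ a_t=a\big]^{\beta Q_t(x'\mid x_t,a)} .$$

Given $(o_t,a_t)$, the state $x_{t+1}$ is independent of $\xi_{t+1}$. We may therefore also condition on $x_{t+1}=x'$ and apply the induction hypothesis. This proves the claim, and Jensen's inequality gives the upper bound. If $\Pr(a\mid o_t)$ depends only on $(t,x_t)$, the model with no latent state and $u_t=\log\Pr(a\mid o_t)$ attains it.

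By concavity of the logarithm, the right side of (9) is at least the $p_t$-average of the terms in braces. Iterating gives the lower bound.

To approach it, start from any compatible model. Add to $\xi_t$ draws $\alpha_t(x)\sim p_t(\cdot\mid x,\xi_t)$, independent across $t$ and $x$ given the path of $\xi$. For $\eta\in(0,1)$, use the choice probabilities

$$p^\eta_t(a\mid x)=(1-\eta)\mathbf 1\{a=\alpha_t(x)\}+\eta\,p_t(a\mid x,\xi_t).$$

Averaging over the draws returns $p_t$, so the observed law is unchanged. As $\eta\downarrow0$, backward induction in (9) shows that the gain converges boundedly to the expected discounted transfers from following $\alpha$. Following $\alpha$ also generates the observed law. Hence $\mathbb EW_0$ converges to $\mathbb E\sum_t\beta^t\Delta_t(x_t,a_t)$. ∎
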